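\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\def\Q{\mathbb Q}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\A{\mathbb A}
\def\e{\varepsilon}\def\t{\tau}\def\G{\Gamma}\def\PP{\mathcal P}
\def\be{\begin{equation}}\def\ee{\end{equation}}

\begin{document}

\title[Rankin-Cohen brackets of eigenforms of arbitrary level]
{Rankin-Cohen brackets of eigenforms of arbitrary level\\ and convolution sums of divisor functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending results known for ordinary products and for level one, we prove that a Rankin-Cohen bracket of two Hecke eigenforms is an eigenform in only finitely many cases. The levels, weights, characters and the order of the bracket all vary, with forms of weight one assumed to be new. More generally, if one factor has a non-zero constant term, then the number of eigenforms needed to express the bracket tends to infinity, in most cases at least as a fixed power of the weight times the level. It follows that only finitely many convolution sums of twisted divisor functions have an exact formula of Ramanujan's type.
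\end{abstract}

\maketitle

\section{Introduction and statement of theorems}\label{Intro}

The identities $E_4^2=E_8$ and $E_4\Delta=\Delta_{16}$ show that a product of two Hecke eigenforms can again be an eigenform. The same can happen for the {\em Rankin-Cohen brackets}
\be\label{RC}
[f,g]_\nu=\sum_{i=0}^\nu(-1)^i\binom{k+\nu-1}{\nu-i}\binom{l+\nu-1}{i}\,D^i(f)\,D^{\nu-i}(g),
\ee
where $k$ and $l$ are the weights of $f$ and $g$ and $D=\frac1{2\pi i}\frac d{d\t}$. By \cite{Co} this operation commutes with the action of $SL_2(\mathbb R)$, so it produces a modular form of weight $k+l+2\nu$. The case $\nu=0$ is the ordinary product.

The familiar identities of this kind hold because some space of modular forms is small, and one expects that there are only finitely many altogether. For products in level one this was proved by Duke \cite{Du} and Ghate \cite{G1}. Ghate \cite{G2} then studied squarefree levels, and Johnson \cite{J} found all product identities among eigenforms of weight at least two on the groups $\G_1(N)$. For $\nu>0$, Lanphier and Takloo-Bighash \cite{LT} solved the problem in level one. Polynomial identities in level one are treated in \cite{RS}, and Hilbert modular forms of full level in \cite{CGQZ,Li}. To our knowledge the question has remained open for brackets in general level, and for products with a factor of weight one. We answer it here.

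By an {\em eigenform} we mean a form $f=\sum a_n(f)q^n$ in some space $M_k(N,\e)$, with $k\ge1$ and $a_1(f)=1$, that is an eigenvector of all Hecke operators $T_n$ of that level. If $k=1$ we also require $f$ to be new, that is, a primitive cusp form or the Eisenstein series attached to two primitive characters. The {\em level} of $f$ is the least $N$ for which $f$ is modular on $\G_1(N)$.

\begin{theorem}\label{Thm1}
There are only finitely many identities $[f,g]_\nu=c\,h$ in which $\nu\ge0$, $c\in\C^*$, and $f$, $g$, $h$ are eigenforms of any weights, levels and characters.
\end{theorem}

We deduce this from a stronger statement. Every $F\in M_w(N,\e)$ is a sum of components lying in distinct simultaneous eigenspaces of the $T_p$ with $p\nmid N$. We call the number of non-zero components the {\em length} $\lambda(F)$. Thus all oldforms coming from one newform are counted only once.

In an identity as in Theorem \ref{Thm1}, one of $f$ and $g$ must have a non-zero constant term. The eigenforms with this property are the series
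\be\label{Gk}
G_{k,\chi}=\sum_{n\ge0}\sigma_{k-1,\chi}(n)\,q^n,
\ee
where
$$\sigma_{k-1,\chi}(n)=\sum_{d|n}\chi(d)\,d^{k-1}\quad(n>0),\qquad \sigma_{k-1,\chi}(0)=\tfrac12L(1-k,\chi).$$
Here $\chi$ is a Dirichlet character with $\chi(-1)=(-1)^k$, which is primitive if $k=1$ and has modulus greater than $1$ if $k=2$. We regard $\chi$ as a function on $\Z$ and call such a pair $(k,\chi)$ {\em admissible}.

\begin{theorem}\label{Thm2}
Let $f(\t)=G_{k,\chi}(s\t)$, where $s\ge1$ is an integer, $(k,\chi)$ is admissible and $G_{k,\chi}$ has level $M$. Let $g$ be an eigenform of weight $l$ and level $L$, and let $\nu\ge0$, with $\nu$ even if $f=g$. Put
$$w=k+l+2\nu,\qquad N=\operatorname{lcm}(sM,L).$$
There is an absolute constant $c>0$ such that, for all but finitely many triples $(f,g,\nu)$,
\be\label{logbound}
\lambda\bigl([f,g]_\nu\bigr)\ge c\,\frac{\log wN}{\log\log wN}\,.
\ee
If $g$ is a cusp form, or if $l\le k+1$, or if $s=1$ and $a_0(g)\ne0$, then for all but finitely many triples
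\be\label{powerbound}
\lambda\bigl([f,g]_\nu\bigr)\ge(wN)^{1/125}.
\ee
\end{theorem}

The parity condition is necessary, because $[g,f]_\nu=(-1)^\nu[f,g]_\nu$.

When $\nu=0$ and both factors are of the form \eqref{Gk}, the Fourier coefficients of the product are the convolution sums
\be\label{conv}
C(n)=\sum_{\substack{a,\,b\ge0\\ sa+b=n}}\sigma_{k-1,\chi}(a)\,\sigma_{l-1,\psi}(b).
\ee
Ramanujan \cite{Ra} expressed several of these, with trivial characters, exactly in terms of divisor sums. Farkas \cite{F} gave such a formula for the character of conductor $3$. For its analogues with quadratic and quartic characters of prime conductor, see Guerzhoy and Wong \cite{GW} and the work cited there. The following theorem applies to all weights and characters at once, and allows a bounded number of cusp forms in the formula.

\begin{theorem}\label{Thm3}
For each $r\ge0$ there are only finitely many choices of $s$ and of admissible pairs $(k,\chi)$, $(l,\psi)$ for which $\sum C(n)q^n$ is a linear combination of Eisenstein series and of forms $h(d\t)$, with $d\ge1$ arbitrary and $h$ in a set of at most $r$ primitive cusp forms.
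\end{theorem}

We do not list the exceptions, and the exponent in \eqref{powerbound} has not been optimized. The constants are ineffective when $k=1$ and $\chi$ is real, since Siegel's theorem is used there. Theorem \ref{Thm2} says nothing about brackets of two forms that both vanish at infinity.

A natural approach would be the Rankin-Selberg method \cite{R,Z}, which relates the components of $[f,g]_\nu$ to special values of $L$-series. These are central values when $k=1$, and also when $g$ is an Eisenstein series of weight $k$. If $L\nmid sM$, there are in addition local factors that may vanish. We avoid both difficulties by showing directly that many Hecke translates of the bracket are linearly independent. At a suitable cusp the constant term of $f$ dominates, so the first coefficients of $[f,g]_\nu$ are nearly proportional to those of $D^\nu g$. But these obey the Hecke recursion of weight $w-k$ instead of $w$, and the discrepancy produces a matrix of large rank. The strategy of proving independence of Hecke translates is familiar from work on the winding element by Merel \cite{Me} and VanderKam \cite{V}, the latter using a nearly diagonal matrix.

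Section \ref{Prelim} collects the facts needed about eigenforms and describes the action of the Hecke operators at the cusps. In Section \ref{Wide} we bound the length using a cusp at which $g$ has a large period, and in Section \ref{Infty} we estimate the expansion at infinity. The two are combined in Section \ref{Proof} to prove Theorem \ref{Thm2}. Section \ref{Ex} contains examples, and the last section derives Theorems \ref{Thm1} and \ref{Thm3}.

\section{Eigenforms and their coefficients at the cusps}\label{Prelim}

We write $q^\rho=e^{2\pi i\rho\t}$ for $\rho\in\Q$ and use the slash operator with the factor $\det^{k/2}$ in weight $k$. The letters $p$ and $p'$ denote primes, and $d(n)$ is the number of divisors of $n$. Implied constants are absolute, except that they may depend on a small number $\epsilon>0$ where one appears.

We first recall some consequences of the theory of newforms and Eisenstein series (see \cite[Ch.~4--5]{DS}). Let $g$ be an eigenform of weight $l$, level $L$ and character $\e_g$, and write $g_n=a_n(g)$. Its $L$-series is obtained from that of a form $g^0$ by deleting finitely many Euler factors $(1-\gamma p^{-z})^{-1}$, all with $p|L$. Here $g^0$ is either a primitive cusp form or an Eisenstein series with coefficients $\sum_{d|n}\phi(n/d)\psi(d)d^{l-1}$ for primitive $\phi$ and $\psi$, possibly the quasimodular series of weight $2$ and level $1$. Deleting a factor replaces a form $u(\t)$ by $u(\t)-\gamma u(p\t)$.

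In particular $g_n$ is multiplicative, and
\be\label{Hecke}
g_{p^2}=g_p^2-\e_g(p)\,p^{l-1}\qquad(p\nmid L).
\ee
The roots of $X^2-g_pX+\e_g(p)p^{l-1}$ have absolute value $p^{(l-1)/2}$ if $g$ is a cusp form \cite{De,DeS}. Otherwise they have absolute values $1$ and $p^{l-1}$. For all $n\ge1$ we have
\be\label{Deligne}
|g_n|\le d(n)\,n^\theta,\qquad
\theta=\begin{cases}(l-1)/2&\text{if $g$ is a cusp form,}\\ l-1&\text{otherwise.}\end{cases}
\ee
The same description shows that the eigenforms with non-zero constant term are the series \eqref{Gk}. The level of $G_{k,\chi}$ is the least modulus $M=M_0M_1$ of $\chi$, where $M_0$ is the conductor and $M_1$ is squarefree and prime to $M_0$. There are only finitely many eigenforms of given weight and level. Hence only finitely many triples in Theorem \ref{Thm2} have a given value of $wN$.

Next let $F\in M_w(N,\e)$ and put $F^{(t)}=F|_w\mat10t1$. This function depends only on $t$ modulo $N$ and has period $N$, so it has an expansion $\sum a_\rho(F^{(t)})\,q^\rho$ with $\rho\in\frac1N\Z$ and $\rho\ge0$. We set $a_\rho=0$ for all other $\rho$.

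\begin{lemma}\label{cusp}
For $p\nmid N$, $t\in\Z/N\Z$ and $\rho\in\frac1N\Z$ we have
\be\label{Tpcusp}
a_\rho\bigl((T_pF)^{(t)}\bigr)=a_{p\rho}\bigl(F^{(pt)}\bigr)+\e(p)\,p^{w-1}\,a_{\rho/p}\bigl(F^{(t/p)}\bigr).
\ee
\end{lemma}

\begin{proof}
We have
$$T_pF=p^{w/2-1}\Bigl(\sum_bF|\mat1b0p+\e(p)\,F|\mat p001\Bigr),$$
where we may let $b$ run over $0,N,\dots,(p-1)N$. Represent $t$ by a multiple of $p$. Then
$$\mat p001\mat10t1=\mat10{t/p}1\mat p001,\qquad
\mat1b0p\mat10t1=\mat{1+bt}{-b^2t/p}{pt}{1-bt}\mat1b0p.$$
The first factor in the last product lies in $SL_2(\Z)$ and is congruent to $\mat10{pt}1$ modulo $N$. Therefore
$$(T_pF)^{(t)}(\t)=\frac1p\sum_bF^{(pt)}\Bigl(\frac{\t+b}p\Bigr)+\e(p)\,p^{w-1}F^{(t/p)}(p\t),$$
and comparing coefficients gives \eqref{Tpcusp}.
\end{proof}

Finally, let $\Lambda$ be any linear form on $M_w(N,\e)$, and let $I$ be a finite set of positive integers prime to $N$. Then
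\be\label{rank}
\lambda(F)\ \ge\ \operatorname{rank}\bigl(\Lambda(T_mT_nF)\bigr)_{m,n\in I}\,,
\ee
because each component of $F$ contributes a matrix of rank at most one.

From now until the end of Section \ref{Proof} we use the notation of Theorem \ref{Thm2}. We write $F=[f,g]_\nu\in M_w(N,\e)$ and $f_n=a_n(f)$, and put
\be\label{defA}
A=\binom{k+\nu-1}{\nu}\,f_0\ne0 .
\ee

\section{Rankin-Cohen brackets at a wide cusp}\label{Wide}

If the level of $g$ is much larger than that of $f$, there is a cusp at which many terms of $g$ precede the first non-constant term of $f$. The next lemma provides this cusp, with no assumption on common factors of the two levels.

\begin{lemma}\label{width}
For every integer $K\ge1$ there are a divisor $H$ of $L$ and a multiple $t$ of $K$ such that
$$L\mid 2HK^2\qquad\text{and}\qquad a_{1/H}\bigl(g^{(t)}\bigr)\ne0 .$$
\end{lemma}

\begin{proof}
Write $\mathbf a(y)=\mat y001$, $\mathbf n(x)=\mat1x01$ and $\bar{\mathbf n}(t)=\mat10t1$. Let $K_1(p^m)$ be the group of matrices in $GL_2(\Z_p)$ with bottom row congruent to $(0,1)$ modulo $p^m$.

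Let $\varphi$ be the form on $GL_2(\A)$ attached to $g$. If $p^c\|L$, then $\varphi$ is invariant on the right under $K_1(p^c)$, and $c$ is the least exponent with this property. The finite part of its Whittaker function is a product $\prod_pW_p$ with $W_p(1)=1$. Indeed, this factorization is standard for $g^0$, both in the cuspidal and in the Eisenstein case, and deleting an Euler factor at $p$ changes only $W_p$. The coefficients at the cusps are given by
\be\label{Whit}
a_\rho\bigl(g^{(t)}\bigr)=\rho^{l/2}\prod_pW_p\bigl(\mathbf a(\rho)\,\bar{\mathbf n}(-t)\bigr)\qquad(\rho>0).
\ee
For this dictionary see \cite{Ca}, and \cite{CS}, where it is used to study orders of vanishing at cusps. Note also that a holomorphic form of positive weight is determined by the values of its Whittaker function on the matrices $\mathbf a(y)$, with $y$ a finite idele. These values give the non-constant coefficients at infinity on every connected component.

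Fix $p$ with $p^c\|L$ and $p^e\|K$. Let $j=j_p$ be the largest integer such that $W_p(\mathbf a(y)\bar{\mathbf n}(t))\ne0$ for some $y$ of valuation $-j$ and some $t\in p^e\Z_p$. We have $j\ge0$ since $W_p(1)=1$. We have $j\le c$ since the translate of $\varphi$ by $\bar{\mathbf n}(t)$ is fixed by $\mathbf n(p^c\Z_p)$. We claim that
\be\label{local}
c\le j+2e+v_p(2).
\ee

Let $\mathcal G$ be the stabilizer of $\varphi$ in $GL_2(\Z_p)$. It contains the group $\mathcal G_0$ of matrices with bottom row $(0,1)$, so membership in $\mathcal G$ depends only on the bottom row. If $z\in\Z_p$ has valuation $m$, then $\mathcal G_0$ and $\bar{\mathbf n}(z)$ generate $K_1(p^m)$. Thus $\bar{\mathbf n}(z)\in\mathcal G$ implies $c\le m$.

By the choice of $j$, the translates of $\varphi$ by $\bar{\mathbf n}(p^e)$ and by $\mathbf n(p^j)\bar{\mathbf n}(p^e)$ have Whittaker functions that agree on all $\mathbf a(y)$. They are therefore equal. Hence $\mathcal G$ contains
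$$\kappa=\bar{\mathbf n}(-p^e)\,\mathbf n(p^j)\,\bar{\mathbf n}(p^e),$$
whose bottom row is $(-p^{j+2e},u)$ with $u=1-p^{j+e}$. If $e=0$, then $\kappa\,\mathbf n(-1)$ has bottom row $(-p^j,1)$, so $\bar{\mathbf n}(-p^j)\in\mathcal G$. If $e>0$, then $u$ is a unit, and for $z=2p^{j+2e}/u$ the matrices $\kappa\,\mathbf a(-1)$ and $\kappa\,\bar{\mathbf n}(z)$ have the same bottom row. So in this case $\bar{\mathbf n}(z)\in\mathcal G$. This proves \eqref{local}.

Now put $H=\prod_{p|L}p^{j_p}$, so that $H|L$ and $L|2HK^2$. For a unit $v$ we have
$$W_p\bigl(\mathbf a(yv)\bar{\mathbf n}(t)\bigr)=W_p\bigl(\mathbf a(y)\bar{\mathbf n}(t/v)\bigr).$$
Hence for each $p|L$ there is $t_p\in K\Z_p$ with $W_p(\mathbf a(1/H)\bar{\mathbf n}(t_p))\ne0$. Choose a multiple $t$ of $K$ that is sufficiently close to $-t_p$ for every $p|L$. The factors of \eqref{Whit} at $\rho=1/H$ are then non-zero for $p|L$ and equal to $1$ for $p\nmid L$.
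\end{proof}

\begin{proposition}\label{PropWide}
There is a divisor $H$ of $L$ with $L\mid 2H(sM)^2$ such that $\lambda(F)>|\PP|$ whenever the set
$$\PP=\{p:\ p\nmid N,\ p^2<sH\}$$
is non-empty.
\end{proposition}

\begin{proof}
Take $H$ and $t$ from Lemma \ref{width} with $K=sM$. For $n$ prime to $N$ and any form $U$ of level $N$ with a character, define $b_n(U)=a_{n/H}(U^{(nt)})$. By Lemma \ref{cusp},
\be\label{bn}
b_n(T_pF)=b_{pn}(F)+\e(p)\,p^{w-1}\,b_{n/p}(F)\qquad(p\nmid N),
\ee
where the last term is absent if $p\nmid n$. The same rule holds for every such $U$, with its own weight and character. Applied to $g$, it gives $b_n(g)=g_n\,b_1(g)$.

Since $sM|t$, we have $f^{(nt)}=f$ and so $F^{(nt)}=[f,g^{(nt)}]_\nu$. As $f=f_0+O(q^s)$, only the constant term of $f$ contributes to exponents less than $s$. Therefore
$$b_n(F)=A'\,n^\nu g_n\qquad(n<sH),\qquad\text{where } A'=A\,H^{-\nu}\,b_1(g)\ne0 .$$
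Combining this with \eqref{bn} and \eqref{Hecke}, we find for $m,n\in\{1\}\cup\PP$ that
$$\frac{b_1(T_mT_nF)}{A'\,(mn)^\nu}=g_m\,g_n+\delta_{m,n}\,\Delta_n,$$
with $\Delta_1=0$ and $\Delta_p=\e(p)p^{k+l-1}-\e_g(p)p^{l-1}$. The determinant of this matrix is $\prod_{p\in\PP}\Delta_p$, which is non-zero since $k\ge1$. Now apply \eqref{rank}.
\end{proof}

\section{Rankin-Cohen brackets at infinity}\label{Infty}

When no wide cusp is available we use the size of the constant term of $f$ instead. The relevant parameter is
$$Q=M\sqrt w\,.$$
Put $\alpha=k-1$ and $\beta=l-1$, and let $P$ be the Jacobi polynomial $P_\nu^{(\alpha,\beta)}$, so that
$$P(1-2x)=\sum_{i=0}^\nu\binom{\nu+\alpha}{\nu-i}\binom{\nu+\beta}{i}(-x)^i(1-x)^{\nu-i}.$$
By \eqref{RC}, for $n\ge1$ we have
\be\label{Phi}
\Phi(n):=\frac{a_n(F)}{n^\nu}=\sum_{m=0}^nf_m\,g_{n-m}\,P\Bigl(1-\frac{2m}n\Bigr)=A\,g_n+B\,f_n+R_n .
\ee
Here $A=f_0P(1)$ is the number \eqref{defA}, $B=g_0P(-1)$, and $R_n$ is the sum of the terms with $0<m<n$.

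\begin{proposition}\label{PropInf}
With $\theta$ as in \eqref{Deligne}, we have
$$|R_n|\ll|A|\,n^{\theta+1}\,Q^{-1/2+\epsilon}\qquad\bigl(1\le n\le\sqrt Q/11\bigr),$$
uniformly in $f$, $g$ and $\nu$.
\end{proposition}

\begin{proof}
Let $\chi_0$ be the primitive character inducing $\chi$. The functional equation gives
$$|f_0|=\frac{\alpha!\,M_0^{\alpha+1/2}}{(2\pi)^{k}}\,|L(k,\bar\chi_0)|\prod_{p|M_1}|1-\chi_0(p)p^\alpha| .$$
If $k\ge2$, then $|L(k,\bar\chi_0)|\ge\zeta(4)/\zeta(2)$ and the product is at least $M_1^\alpha\prod_{p|M_1}(1-1/p)$. If $k=1$, then $M_1=1$ and $|L(1,\bar\chi_0)|\gg M^{-\epsilon}$ by the classical lower bounds, due to Siegel for real characters. In both cases
\be\label{Alow}
|A|\gg\frac{(\nu+\alpha)!}{\nu!}\,\Bigl(\frac M{2\pi}\Bigr)^{\alpha}M_0^{1/2}\,M^{-\epsilon}.
\ee

We need a bound for $P$ that is uniform in all three parameters. Haagerup and Schlichtkrull \cite[Theorem 1.1]{HS} proved that, for all $\alpha,\beta,\nu\ge0$ and $0<x<1$,
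$$x^{\frac\alpha2}(1-x)^{\frac\beta2}\,|P(1-2x)|\ll
\biggl(\frac{(\nu+\alpha)!\,(\nu+\beta)!}{\nu!\,(\nu+\alpha+\beta)!}\biggr)^{1/2}
\bigl(x(1-x)(2\nu+\alpha+\beta+1)\bigr)^{-1/4},$$
with an absolute constant. Here $2\nu+\alpha+\beta+1=w-1$. The first factor on the right equals $\frac{(\nu+\alpha)!}{\nu!}\,\Pi^{-1/2}$, where
$$\Pi=\prod_{i=1}^\alpha(\nu+i)(\nu+\alpha+\beta+1-i)\ \ge\ (w/3)^\alpha .$$
For the inequality, note that $ab\ge a+b-1$ for $a,b\ge1$. So each factor is at least $w-2$, and $w\ge3$ if $\alpha\ge1$.

Now take $x=m/n$. From $|f_m|\le d(m)m^\alpha$, the bound \eqref{Deligne} and $\theta\ge\beta/2$ we get
$$|f_m|\,x^{-\alpha/2}\le d(m)\,n^\alpha,\qquad |g_{n-m}|\,(1-x)^{-\beta/2}\le d(n-m)\,n^\theta .$$
Also $\sum_{0<m<n}d(m)\,d(n-m)\,(x(1-x))^{-1/4}\ll n^{1+\epsilon}$. Combining these estimates with \eqref{Alow} and $2\pi\sqrt3<11$, we obtain
$$|R_n|\ll|A|\,n^{\theta+1}\,Q^\epsilon\,\Bigl(\frac{11n}Q\Bigr)^{\alpha}M_0^{-1/2}\,w^{-1/4}.$$
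If $\alpha=0$, then $M_0=M$ and $M_0^{-1/2}w^{-1/4}=Q^{-1/2}$. If $\alpha\ge1$, then $(11n/Q)^\alpha\le Q^{-1/2}$.
\end{proof}

\section{Proof of Theorem 2}\label{Proof}

We may assume that $wN$ is larger than a suitable absolute constant. If $s=1$ and $g_0\ne0$, then $g=G_{l,\psi}$ for some admissible $(l,\psi)$, and the roles of $f$ and $g$ can be exchanged. In this situation we arrange that
\be\label{order}
k>l,\qquad\text{or}\qquad k=l\ \text{ and }\ M\ge L .
\ee
It then suffices to prove \eqref{powerbound} when $g$ is a cusp form or $l\le k+1$, and \eqref{logbound} otherwise. If $s>1$, we use \eqref{Phi} only for $n$ prime to $N$. For these $n$ we have $f_n=0$, so we may and do replace $B$ by $0$. Thus $B\ne0$ occurs only in the situation of \eqref{order}.

\medskip\noindent{\it Case 1}\,: $N>Q^4$.
Then $M<N^{1/4}$ and $w<N^{1/2}$. Since $N\le sML$, the number $H$ in Proposition \ref{PropWide} satisfies
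$$(sH)^3\ \ge\ s^3H\ \ge\ \frac{sL}{2M^2}\ \ge\ \frac N{2M^3}\ \ge\ \frac{N^{1/4}}2\,.$$
Only $O(\log N)$ primes divide $N$, so that proposition gives $\lambda(F)\gg N^{1/24}/\log N$. As $wN<N^{3/2}$, this implies \eqref{powerbound}.

\medskip
In the remaining cases $N\le Q^4$. Then $Q\le wN\le Q^6$, so $Q$ is large.

\medskip\noindent{\it Case 2}\,: $N\le Q^4$, and $g$ is a cusp form or $l\le k+1$.
The second hypothesis gives
\be\label{temp}
\theta\le(k+l-1)/2 .
\ee

The two main terms in \eqref{Phi} may nearly cancel, and we deal with this first. Suppose that $B\ne0$ and $f\ne g$. We look for a prime $p_0\ll Q^{1/3}$ with
\be\label{sep}
|f_{p_0}-g_{p_0}|=\bigl|\chi(p_0)p_0^{\alpha}-\psi(p_0)p_0^{\beta}\bigr|\ \ge\ \tfrac12\,p_0^\alpha .
\ee
There are three possibilities.

(a) If $k>l$, we take the least prime not dividing $N$, which is $O(\log Q)$.

(b) Suppose that $k=l$ and that $\chi\bar\psi$ is a non-principal character modulo $N$. By \eqref{order} we have $N\le M^2\le Q^2$. For every non-principal character $\xi$ modulo $N$ there is a prime $p_0\ll N^{1/(4\sqrt e)+\epsilon}$ with $\xi(p_0)\notin\{0,1\}$. This is Norton's extension \cite{N} of Burgess's bound to all moduli; see also \cite[Theorem 1.1]{P}. Since $1/(4\sqrt e)<1/6$, we get $p_0\ll Q^{1/3}$ with $\chi(p_0)\ne\psi(p_0)$. The non-zero algebraic integer $\chi(p_0)-\psi(p_0)$ has a conjugate of absolute value at least $1$. Applying the same automorphism of $\C$ to the coefficients of $f$ and $g$ changes neither the weights, the levels, nor $\lambda(F)$. So we may assume that \eqref{sep} holds.

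(c) Suppose that $k=l$ and that $\chi$ and $\psi$ are induced by the same primitive character. As $f\ne g$ and $M\ge L$, some prime $p_0$ divides $M$ but not $L$. It satisfies \eqref{sep}, so it has the required properties if $p_0\le Q^{1/3}$. If $p_0>Q^{1/3}$, we apply Proposition \ref{PropWide} to $[g,f]_\nu$. It yields $H$ with $M|2HL^2$, hence $H\ge p_0$. So $\lambda(F)\gg Q^{1/6}/\log Q$, and \eqref{powerbound} is proved in this subcase.

We next choose $n_0\in\{1,p_0\}$ such that
\be\label{n0}
|A\,g_{n_0}+B\,f_{n_0}|\ge S/20,\qquad\text{where } S=(|A|+|B|)\,n_0^\alpha .
\ee
If $B=0$, or if $|A+B|\ge(|A|+|B|)/20$, take $n_0=1$. This includes the case $f=g$, in which $\nu$ is even and $A=B$. Otherwise $|B|\ge\frac{19}{40}(|A|+|B|)$, and we take $n_0=p_0$. Then \eqref{n0} follows from \eqref{sep}, the bound $|g_{p_0}|\le2p_0^\alpha$ and the identity
$$A\,g_{p_0}+B\,f_{p_0}=B\,(f_{p_0}-g_{p_0})+(A+B)\,g_{p_0}.$$
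Since $\theta\le\alpha$ whenever $n_0>1$, we have in either case
\be\label{Sup}
|A|\,n_0^\theta\le S,\qquad |A\,g_{n_0}|+|B\,f_{n_0}|\le2S .
\ee
Proposition \ref{PropInf} gives $|R_{n_0}|\ll S\,Q^{-1/6+\epsilon}$, and therefore $|\Phi(n_0)|\ge S/30$.

Let $X=Q^{1/20}$, and let $\PP$ be the set of primes in $(X,2X]$ that do not divide $Nn_0$. Then $|\PP|\gg X/\log X$. For $p,p'\in\PP$ we have
$$a_{n_0}(T_pT_{p'}F)=a_{n_0pp'}(F)+\delta_{p,p'}\,\e(p)\,p^{w-1}a_{n_0}(F).$$
We insert \eqref{Phi} and use multiplicativity and \eqref{Hecke} for $g$, and also for $f$ if $B\ne0$. This gives
\be\label{matrix}
\frac{a_{n_0}(T_pT_{p'}F)}{(n_0pp')^\nu}
=A\,g_{n_0}\,g_p\,g_{p'}+B\,f_{n_0}\,f_p\,f_{p'}+\delta_{p,p'}\,\Delta_p+R_{n_0pp'}\,,
\ee
where now
$$\Delta_p=\e(p)\,p^{k+l-1}\,\Phi(n_0)-A\,g_{n_0}\,\e_g(p)\,p^{l-1}-B\,f_{n_0}\,\chi(p)\,p^{k-1}.$$

Divide the $(p,p')$ entry of \eqref{matrix} by $S\,(pp')^{(k+l-1)/2}$, which does not change the rank. By \eqref{Sup}, each term $\Delta_p$ then has absolute value at least $\frac1{30}-\frac2p\ge\frac1{40}$. Proposition \ref{PropInf} applies to $n=n_0pp'\ll Q^{13/30}$. Together with \eqref{temp} and \eqref{Sup}, it shows that the absolute values of the rescaled terms $R_{n_0pp'}$ in any one row have sum
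$$\ll X\cdot n_0X^2\cdot Q^{-1/2+\epsilon}\ll Q^{-1/60+\epsilon}.$$
The last two terms of \eqref{matrix} thus form a strictly diagonally dominant matrix, which is invertible. The first two terms form a matrix of rank at most two. By \eqref{rank},
$$\lambda(F)\ \ge\ |\PP|-2\ \gg\ \frac{Q^{1/20}}{\log Q}\ \ge\ \frac{(wN)^{1/120}}{\log wN}\,,$$
and \eqref{powerbound} follows.

\medskip\noindent{\it Case 3}\,: $N\le Q^4$, and $g$ is an Eisenstein series with $l\ge k+2$.
Here $B=0$ by \eqref{order}. We use the fact that the coefficients of $D^\nu g$ grow at a rate that no eigenform of weight $w$ can have.

Write $\lambda=\lambda(F)$, and let $p$ be the least prime $\ge11$ not dividing $N$, so that $p\ll\log Q$. We have $g_{p^j}=(x^{j+1}-y^{j+1})/(x-y)$ with $|x|=p^{l-1}$ and $|y|=1$. Let $\mathsf S$ denote the shift $j\mapsto j+1$ acting on sequences. Each component of $F$ satisfies the Hecke recursion at $p$. So the sequence $\Phi(p^j)$ is annihilated by $\prod_{i=1}^{2\lambda}(\mathsf S-z_i)$, where the numbers $p^\nu z_i$ are the roots of the Hecke polynomials of the components.

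A cuspidal component gives $|z_i|=p^{(k+l-1)/2}\le|x|/\sqrt p$. Eisenstein components occur only for $\nu=0$, and they give $|z_i|=1$ or $|z_i|=p^k|x|$. In every case one of $|x|$ and $|z_i|$ is at least three times the other, so
\be\label{far}
|x-z_i|\ge\tfrac12\bigl(|x|+|z_i|\bigr).
\ee

Suppose that $p^{2\lambda+1}\le Q^{1/5}$. Then Proposition \ref{PropInf} gives
$$|R_{p^j}|\le Q^{-1/4}\,|A|\,|x|^j\qquad(0\le j\le2\lambda+1).$$
Apply $(\mathsf S-y)\prod_i(\mathsf S-z_i)$ to $\Phi(p^j)=Ag_{p^j}+R_{p^j}$ and evaluate at $j=0$. Since $(\mathsf S-y)\,g_{p^j}=x^{j+1}$, we get
$$|x|\prod_i|x-z_i|\ \le\ Q^{-1/4}\cdot2|x|\prod_i\bigl(|x|+|z_i|\bigr).$$
By \eqref{far} this implies $Q^{1/4}\le2^{2\lambda+1}\le Q^{1/5}$, a contradiction. Hence $p^{2\lambda+1}>Q^{1/5}$, and so $\lambda\gg\log Q/\log\log Q$. This gives \eqref{logbound} and completes the proof of Theorem \ref{Thm2}. \qed

\section{Numerical examples}\label{Ex}

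We give some of the exceptional identities, followed by an instance of Proposition \ref{PropWide}. We write $G_k$ for $G_{k,\chi}$ when $\chi$ has modulus $1$.

\medskip\noindent{\bf N\,=\,1.}
With $G_4=\frac1{240}+q+9q^2+\cdots$ and $G_6=-\frac1{504}+q+33q^2+\cdots$ we have
$$G_4^2=\tfrac1{120}\,G_8,\qquad[G_4,G_6]_1=\tfrac1{35}\,\Delta,\qquad[G_4,G_8]_1=0 .$$
In the second identity $A=\frac1{60}$ and $B=\frac1{84}$. In the third, $A=\frac1{60}$ and $B=-\frac1{60}$, so the cancellation considered in Case 2 does occur.

\medskip\noindent{\bf N\,=\,3.}
Let $\chi$ be the character of conductor $3$. Then $G_{1,\chi}=\frac16+q+q^3+q^4+\cdots$ and $G_{3,\chi}=-\frac19+q-3q^2+q^3+\cdots$. Farkas's identity is
$$G_{1,\chi}^2=\tfrac13\,G_{2,\chi^2}=\tfrac1{36}+\tfrac13q+q^2+\tfrac13q^3+\tfrac73q^4+\cdots .$$
Since $S_6(\G_0(3))$ is one-dimensional, we also have
$$[G_{1,\chi},G_{3,\chi}]_1=\tfrac12\,\eta(\t)^6\eta(3\t)^6=\tfrac12\,q-3q^2+\cdots .$$

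\medskip\noindent{\bf N\,=\,11.}
Take $f=G_4$, $\nu=0$ and $g=\eta(\t)^2\eta(11\t)^2=q-2q^2-q^3+\cdots$. In Proposition \ref{PropWide} we have $H=11$ and $\PP=\{2,3\}$. The matrix in its proof is
$$\begin{pmatrix}1&-2&-1\\-2&34&2\\-1&2&241\end{pmatrix},$$
with determinant $(2^5-2)(3^5-3)=7200$. So $G_4\,g$ involves at least three of the four newforms of weight $6$ on $\G_0(11)$. None of these newforms had to be computed.

\section{Proof of Theorems 1 and 3}

Suppose that $[f,g]_\nu=c\,h$ as in Theorem \ref{Thm1}. The bracket is non-zero, so $\nu$ is even if $f=g$. If $f$ and $g$ both vanished at infinity, the bracket would be $O(q^2)$, whereas $a_1(h)=1$. After exchanging the factors if necessary, we therefore have $f=G_{k,\chi}$ with $(k,\chi)$ admissible. The bracket has length one, so by Theorem \ref{Thm2} there are only finitely many possibilities for $(f,g,\nu)$. These determine $c$ and $h$, and Theorem \ref{Thm1} is proved.

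For Theorem \ref{Thm3} we must also bound the number of Eisenstein components.

\begin{lemma}\label{four}
In the notation of Theorem \ref{Thm2}, the Eisenstein part of $fg$ has length at most $4$.
\end{lemma}

\begin{proof}
For a form $U$ of weight $m$, level $N$ and character $\e_U$, consider the function $c_U(t)=a_0(U^{(t)})$ on $\Z/N\Z$. Every cusp of $\G_0(N)$ is equivalent to some $1/t$, so $c_U$ vanishes exactly when $U$ is a cusp form. Decompose $c_U$ according to the characters $\xi$ of $(\Z/N\Z)^*$, acting by multiplication on $t$. By \eqref{Tpcusp} with $\rho=0$, the operator $T_p$ acts on the $\xi$-part by the scalar
$$\xi(p)+\e_U(p)\,\bar\xi(p)\,p^{m-1}.$$
These scalars, taken for all $p\nmid N$, determine $\xi$ if $m\ge2$, and the unordered pair $\{\xi,\e_U\bar\xi\}$ if $m=1$. Hence each of $c_f$ and $c_g$ involves at most two characters, and $c_{fg}=c_f\,c_g$ involves at most four. Each of these determines a single system of Hecke eigenvalues.
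\end{proof}

Now take $f=G_{k,\chi}(s\t)$ and $g=G_{l,\psi}$, so that $\sum C(n)q^n=fg$. If this product has an expression as in Theorem \ref{Thm3}, then its cuspidal part has length at most $r$ by strong multiplicity one. Lemma \ref{four} gives $\lambda(fg)\le r+4$, and by \eqref{logbound} this happens for only finitely many pairs $(f,g)$. This proves Theorem \ref{Thm3}.

\end{document}
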